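# Cyclic Bregman Block Descent under Relative Smoothness: Sharp Rates and Counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** If a convex function is smooth relative to a separable kernel, the Bregman gradient method minimizes it at rate $O(1/N)$. So does the block method that samples blocks with replacement. We study the block method that updates every block once per epoch, in an arbitrary order.

For the Shannon entropy, we show that its worst-case error after $N$ epochs is $\Theta(1/\log N)$, even with the best orders and the best step sizes in the standard range. The lower bound comes from one explicit convex function of four variables. On this function, for every fixed step size, there is an open set of starting points from which the iterates converge to a non-optimal point under every sequence of orders. Step sizes proportional to $k^{-p}$, $p<1$, can also fail, while small multiples of $1/k$ always succeed.

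For Burg's entropy, we prove the rate $O(N^{-2/3})$. None of our upper bounds needs a Lipschitz gradient.

## 1. Introduction

The objectives of Poisson inverse problems and Kullback–Leibler regression have no Lipschitz gradient. They are instead *smooth relative to* an entropy $h$, which means that $Lh-f$ is convex for some $L>0$. For convex $f$, this condition gives the Bregman gradient method the rate $O(1/N)$ [3, 5, 13]. That rate cannot be improved in general [1, 8].

Large problems are often solved one block of variables at a time. When blocks are sampled independently and uniformly, the rate $O(1/N)$ survives, as shown by Hanzely and Richtárik [11]; see also [10].

Less is known when blocks are visited cyclically. With a Lipschitz gradient, the Euclidean cyclic method has rate $O(1/N)$ [4]. Cyclic Bregman methods have been studied in [2, 9, 12, 15], where the objective is nonconvex and the goal is stationarity. The stationarity rate in [9] assumes that $\nabla f$ and $\nabla h$ are Lipschitz on bounded sets, which excludes entropies. This leaves a basic question.

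> Under convexity and relative smoothness alone, does the cyclic method converge to the optimal value, and how fast?

To our knowledge, neither a rate nor a counterexample was known.

The two selection rules differ in one respect. An independently sampled block is independent of the current point, so taking expectations recovers the full gradient. A cyclic epoch evaluates its partial gradients at different points, and comparing them normally requires a Lipschitz bound. Qiu, Mei and Zhang [14] identify the same obstacle for reshuffling the terms of a finite sum. They obtain stationarity guarantees under a conditioning assumption on the kernel.

The boundary is known to cause trouble for the full update too. Spurious stationary points can hold the iterates for any finite time [6]. Ding and Toh have given nonconvex examples with non-KKT accumulation points, as reported in [17]. On convex problems, however, the full update converges to the optimal value. The failure that we exhibit is caused by the selection rule.

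### 1.1. Problem formulation

We minimize $f$ over the domain $X$ of one of two kernels. With $D(u,x):=h(u)-h(x)-\langle\nabla h(x),u-x\rangle$, they are:

- **Shannon's entropy:** $h(x)=\sum_i(x_i\log x_i-x_i)$ on $X=\mathbb R^n_+$, with $D(u,x)=\sum_i\big(u_i\log\frac{u_i}{x_i}-u_i+x_i\big)$.
- **Burg's entropy:** $h(x)=-\sum_i\log x_i$ on $X=\mathbb R^n_{++}$, with $D(u,x)=\sum_i\big(\frac{u_i}{x_i}-1-\log\frac{u_i}{x_i}\big)$.

**Assumption 1.** The function $f$ is continuous on $X$ and differentiable on $\mathbb R^n_{++}$. Both $f$ and $Lh-f$ are convex on $X$. For Shannon's entropy, $f$ has a minimizer $x^*$. For Burg's entropy, $f$ is bounded below.

The kernel is Shannon's entropy unless we say otherwise. We write $f^*:=f(x^*)$ and $D_0:=D(x^*,x^0)$, where $x^0$ is the starting point.

### 1.2. Contributions

Let $m\ge2$ be the number of blocks. A *rule* selects, for each epoch, an order of the blocks and a step size in $(0,1/L]$. It may be random and adaptive. Define
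$$
W_m(N):=\inf_{\text{rules}}\ \sup_{\text{problems}}\ \frac{\mathbb E f(x^N)-f^*}{L D_0},
$$
where the supremum covers all dimensions, partitions into $m$ blocks, functions satisfying Assumption 1, and starting points.

1. **The sharp rate.** There is an absolute constant $c>0$ such that
$$
\frac{c}{\log N}\le W_m(N)\le\frac{39}{\log N}\qquad\text{for all } N\ge m^3 \tag{1.1}
$$
(Corollary 3.8 and Theorem 4.4). Thus accuracy $\varepsilon LD_0$ takes $e^{\Theta(1/\varepsilon)}$ epochs in the worst case, against $O(1/\varepsilon)$ full updates. Shuffling the blocks does not help.

2. **Fixed step sizes.** For small $\alpha$, the worst-case limiting error is of order $LD_0/\log\frac1{\alpha L}$ (Theorems 3.7 and 4.4). It is positive for every $\alpha\le1/L$.

3. **Decreasing step sizes.** Small multiples of $1/k$ give convergence to $f^*$ (Theorem 3.5). Large multiples of $1/k$, and all multiples of $k^{-p}$ with $p<1$, can fail (Theorem 4.4).

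4. **Burg's entropy.** For this kernel, every order attains the rate $O(N^{-2/3})$ (Theorem 3.9).

The upper bounds compare an epoch with a full update and absorb the difference as a multiplicative error. This technique is due to Chow, Wu and Yin [7], who use it for nonexpansive operators in Hilbert space. Their comparison rests on Lipschitz continuity. Lemma 3.1 replaces it by a comparison at an auxiliary point between the iterate and the solution.

### 1.3. Algorithm

Partition $x$ into blocks $x_{[1]},\dots,x_{[m]}$.

> **Algorithm 1** (cyclic Bregman block descent)
>
> Input: $x^0\in\mathbb R^n_{++}$. For $k=0,1,\dots$:
> 1. Choose a permutation $(i_1,\dots,i_m)$ and a step size $\alpha_k\in(0,1/L]$. Set $p^0=x^k$.
> 2. For $j=1,\dots,m$, obtain $p^j$ from $p^{j-1}$ by changing only block $i_j$, so that
> $$\nabla_{[i_j]}h(p^j)=\nabla_{[i_j]}h(p^{j-1})-\alpha_k\nabla_{[i_j]}f(p^{j-1}).$$
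> 3. Set $x^{k+1}=p^m$.

For Shannon's entropy, each coordinate of the block is updated by $p_i\leftarrow p_i\exp(-\alpha_k\partial_if(p))$. For Burg's entropy, the update is $1/p_i\leftarrow1/p_i+\alpha_k\partial_if(p)$.

### 1.4. Organization

Section 2 collects standard facts. Section 3 proves the upper bounds, and Section 4 proves the lower bounds. Section 5 lists what remains open.

## 2. Background

### 2.1. Notation and preliminaries

Assumption 1 gives, for $p\in X$ and $q\in\mathbb R^n_{++}$,
$$
0\le f(p)-f(q)-\langle\nabla f(q),p-q\rangle\le LD(p,q). \tag{2.1}
$$
We also use the three-point identity
$$
D(w,z)=D(w,x)+D(x,z)+\langle\nabla h(x)-\nabla h(z),w-x\rangle. \tag{2.2}
$$
Since $D$ is a sum over coordinates, we apply the same symbol to blocks and to scalars.

The Burg update is well defined. Indeed, if $1/p_i+\alpha_k\partial_if(p)\le0$, then (2.1) gives $f(p+te_i)\le f(p)-L\log(1+t/p_i)\to-\infty$, contrary to Assumption 1.

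Consider one epoch, from $x$ to $x^+$, with step size $\alpha$. Put $\delta:=\alpha L\le1$. Let $g$ be the vector assembled from the $m$ partial gradients used, so that $\nabla h(x^+)=\nabla h(x)-\alpha g$.

**Lemma 2.1.** For both kernels and every $u\in X$,
$$
\alpha\big(f(x)-f(x^+)\big)\ge D(x,x^+)+(1-\delta)D(x^+,x), \tag{2.3}
$$
$$
D(u,x^+)+\alpha f(x^+)\le D(u,x)+\alpha f(x)+\alpha\langle g,u-x\rangle-(1-\delta)D(x^+,x). \tag{2.4}
$$

*Proof.* Summing (2.1) over the block updates gives $f(x^+)\le f(x)+\langle g,x^+-x\rangle+LD(x^+,x)$. Since $\alpha\langle g,x-x^+\rangle=D(x,x^+)+D(x^+,x)$, we obtain (2.3). By (2.2), $D(u,x^+)=D(u,x)+D(x,x^+)+\alpha\langle g,u-x\rangle$. Combining this with (2.3) gives (2.4). ∎

In particular, $f(x^k)$ is nonincreasing.

The known rates follow from (2.4). For the full update, $\langle g,u-x\rangle\le f(u)-f(x)$, so $f(x^N)-f^*\le D_0/(\alpha N)$. The lemma also holds for a single block update, with $g$ zero outside that block. If the block is uniformly random, then $\mathbb E\langle g,u-x\rangle\le(f(u)-f(x))/m$. After $mN$ independent block updates, the expected error is therefore at most
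$$
\frac{D_0/\alpha+f(x^0)-f^*}{N}, \tag{2.5}
$$
as in [11].

## 3. Convergence results

We need a substitute for the inequality $\langle g,u-x\rangle\le f(u)-f(x)$. Fix $u\in X$ and $\eta\in(0,1/4]$, and define
$$
z:=(1-\eta)x+\eta u .
$$
Note that $z\ge\frac34x$ in every coordinate.

**Lemma 3.1.** For both kernels,
$$
\langle g,u-x\rangle\le f(u)-f(x)+LD(x,z)+\frac{L(m-1)}{\eta}\big(D(x^+,z)+D(x,z)\big).
$$

*Proof.* Relabel the blocks so that the order is $1,\dots,m$. Let $d^j$ equal $u-x$ on block $j$ and zero elsewhere, and let $p=p^{j-1}$. Convexity and (2.1) give
$$
\begin{aligned}
\eta\langle\nabla f(p),d^j\rangle&\le f(p+\eta d^j)-f(p),\\
f(p+\eta d^j)&\le f(z)+\langle\nabla f(z),p+\eta d^j-z\rangle+LD(p+\eta d^j,z),\\
f(p)&\ge f(z)+\langle\nabla f(z),p-z\rangle .
\end{aligned}
$$
Block $j$ of $p+\eta d^j$ equals $z_{[j]}$. Hence
$$
\langle\nabla f(p)-\nabla f(z),d^j\rangle\le\frac L\eta\Big(\sum_{l<j}D(x^+_{[l]},z_{[l]})+\sum_{l>j}D(x_{[l]},z_{[l]})\Big).
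$$
Summing over $j$, we obtain
$$
\langle g-\nabla f(z),u-x\rangle\le\frac{L(m-1)}\eta\big(D(x^+,z)+D(x,z)\big).
$$
Finally, the lower bound in (2.1) for the pair $(u,z)$ and the upper bound for $(x,z)$ give $\langle\nabla f(z),u-x\rangle\le f(u)-f(x)+LD(x,z)$. ∎

**Lemma 3.2.** For both kernels and every $w\in X$, we have $D(w,z)\le2D(w,x)+3D(x,z)$.

*Proof.* It suffices to treat scalars, and by scaling we may take $x=1$. Put $t:=h'(1)-h'(z)$. Since $z\ge3/4$, we have $t\le1/3$. Define $\varphi(t):=e^t-1-t$ for Shannon's entropy and $\varphi(t):=-t-\log(1-t)$ for Burg's entropy. In both cases $D(1,z)=\varphi(-t)$, and the Fenchel–Young inequality reads
$$
t(w-1)\le D(w,1)+\varphi(t).
$$
The ratio of the derivatives of $\varphi(t)$ and $\varphi(-t)$ is $e^t$ or $(1+t)/(1-t)$, respectively. It is at most $2$ for $t\le1/3$, so $\varphi(t)\le2\varphi(-t)$. The claim now follows from (2.2). ∎

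**Proposition 3.3.** For both kernels,
$$
D(u,x^+)+\alpha\big(f(x^+)-f(u)\big)\le D(u,x)+\Big(\frac{2(m-1)\delta}{\eta}-1+\delta\Big)D(x^+,x)+\frac{4m\delta}{\eta}D(x,z). \tag{3.1}
$$
If $\eta=2m\delta\le1/4$, then
$$
D(u,x^+)+\alpha\big(f(x^+)-f(u)\big)\le D(u,x)+2D(x,z). \tag{3.2}
$$

*Proof.* Insert Lemma 3.1 into (2.4) and apply Lemma 3.2 with $w=x^+$. For $\eta=2m\delta$, the coefficient of $D(x^+,x)$ is $\delta-1/m\le0$. ∎

It remains to bound $D(x,z)$ by $D(u,x)$. Here the two kernels differ.

**Lemma 3.4.** For Shannon's entropy:

(a) If $R\ge1$ and $u\le Rx$, then $D(x,z)\le\frac43\eta^2R\,D(u,x)$.

(b) For every $u$, $D(x,z)\le\dfrac{4\eta}{\log(1/\eta)}D(u,x)$.

*Proof.* We work with scalars. For (a), Taylor's formula gives
$$
D(x,z)\le\frac{2\eta^2(u-x)^2}{3x},\qquad D(u,x)\ge\frac{(u-x)^2}{2Rx}.
$$
For (b), take $R=\eta^{-1/2}$. If $u\le Rx$, use (a) and $\sqrt\eta\log(1/\eta)\le1$. If $u>Rx$, then $D(x,z)\le z-x=\eta(u-x)$. By concavity of the logarithm,
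$$
D(u,x)=\int_x^u\log\frac tx\,dt\ge\frac{u-x}2\log\frac ux\ge\frac{u-x}4\log\frac1\eta .
$$
These two bounds prove (b). ∎

### 3.1. Decreasing step sizes

**Theorem 3.5.** Let $0<b<1/8$ and $\alpha_k=\dfrac{b}{2mL(k+2)}$. Under Assumption 1, for every sequence of orders,
$$
f(x^N)-f^*\le\frac{2mLD_0}{b}\cdot\frac{\big(\log(8N+8)\big)^{8b}}{\log(1+N/2)}\ \longrightarrow\ 0 .
$$

*Proof.* Apply (3.2) and Lemma 3.4(b) with $u=x^*$ and $\eta=b/(k+2)$. This gives
$$
D(x^*,x^{k+1})\le(1+\xi_k)D(x^*,x^k)-\alpha_k\big(f(x^{k+1})-f^*\big),\qquad \xi_k:=\frac{8b}{(k+2)\log(8k+16)} .
$$
Unrolling the recursion and using the monotonicity of $f(x^k)$, we get
$$
\big(f(x^N)-f^*\big)\sum_{k<N}\alpha_k\le D_0\exp\Big(\sum_{k<N}\xi_k\Big).
$$
Comparison with integrals gives $\sum_{k<N}\xi_k\le8b\log\log(8N+8)$ and $\sum_{k<N}\alpha_k\ge\frac b{2mL}\log(1+N/2)$. ∎

### 3.2. Fixed step size

To obtain the sharp rate, we replace $x^*$ by a truncation that never exceeds a fixed multiple of the iterate. The next lemma bounds the cost of truncating.

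**Lemma 3.6.** If $0\le u\le x^*$, then $f(u)-f^*\le L\|x^*-u\|_1$.

*Proof.* Let $v:=x^*-u$ and $G:=Lh-f$. For $t>0$, the convexity of $G$ and the inequality $f(x^*+tv)\ge f^*$ give
$$
G(u)-G(x^*)\ge\frac{G(x^*)-G(x^*+tv)}t\ge L\,\frac{h(x^*)-h(x^*+tv)}t .
$$
The vector $v$ vanishes wherever $x^*$ does. Letting $t\downarrow0$ therefore yields
$$
f(u)-f^*\le L\sum_{i:\,x_i^*>0}\Big(u_i\log\frac{u_i}{x^*_i}-u_i+x_i^*\Big)\le L\|v\|_1 ,
$$
as claimed. ∎

**Theorem 3.7.** Let $\alpha_k\equiv\alpha<1/(11m^2L)$. Under Assumption 1, for every sequence of orders,
$$
f(x^N)-f^*\le\frac{D_0}{\alpha N}+\frac{2LD_0}{\log\big(1/(11m^2\alpha L)\big)} .
$$

*Proof.* Set $R:=(11m^2\delta)^{-1/2}>1$, $\rho:=\log R$, and $\kappa:=\delta/\rho$. Define
$$
V(x):=\min_{0\le u\le x^*}\big\{D(u,x)+\rho\|x^*-u\|_1\big\}\le D(x^*,x).
$$
The minimum is attained at $u=\min(x^*,Rx)$, taken coordinatewise. Use this $u$ in (3.2), noting that $\eta=2m\delta\le1/4$. Lemma 3.4(a) gives
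$$
2D(x,z)\le11m^2\delta^2R\,D(u,x)=\frac\delta R\,D(u,x)\le\kappa D(u,x).
$$
Lemma 3.6 gives $\alpha(f(u)-f^*)\le\kappa\rho\|x^*-u\|_1$. Consequently,
$$
V(x^+)\le D(u,x^+)+\rho\|x^*-u\|_1\le(1+\kappa)V(x)-\alpha\big(f(x^+)-f^*\big).
$$
Unrolling this recursion and using the monotonicity of $f(x^k)$, we obtain
$$
\alpha\big(f(x^N)-f^*\big)\sum_{k=1}^N(1+\kappa)^{-k}\le D_0 .
$$
By Bernoulli's inequality, the sum is at least $N/(1+N\kappa)$. Hence $f(x^N)-f^*\le D_0/(\alpha N)+LD_0/\rho$. ∎

The first term in Theorem 3.7 is the bound for the full update. Section 4 shows that the second term is necessary.

**Corollary 3.8.** If $N>m^2$ and $\alpha=1/(11mL\sqrt N)$, then
$$
f(x^N)-f^*\le\frac{13LD_0}{\log(N/m^2)} .
$$
In particular, $W_m(N)\le39/\log N$ for $N\ge m^3$.

*Proof.* With $s=\sqrt N/m$, the bound of Theorem 3.7 equals $LD_0(11/s+2/\log s)$. Now use $s\ge e\log s$. ∎

### 3.3. Burg's entropy

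**Theorem 3.9.** Let Assumption 1 hold for Burg's entropy. Fix $u\in\mathbb R^n_{++}$, $N\ge1$, and
$$
B\ge\max\big\{1,\ D(u,x^0),\ (f(x^0)-f(u))/L\big\}.
$$
With the fixed step size $\alpha=1/\big(10L(m^2BN)^{1/3}\big)$ and any sequence of orders,
$$
f(x^N)-f(u)\le30\,L\,m^{2/3}B^{4/3}N^{-2/3}.
$$

*Proof.* We first bound $D(x,z)$. For scalars, put $r=u/x$ and $d=r-1-\log r$. Taylor's formula and $z\ge\frac34x$ give $D(x,z)\le\eta^2(r-1)^2$. Moreover, $d\ge(r-1)^2/(2\max(1,r))$ and $r\le2(1+d)$, so $(r-1)^2\le4d(1+d)$. Summing over coordinates,
$$
D(x,z)\le4\eta^2D(u,x)\big(1+D(u,x)\big). \tag{3.3}
$$
We may assume $f(x^N)>f(u)$, so that $f(x^k)>f(u)$ for all $k\le N$. Take $\eta=4m\delta^2\le1/4$ and write $\mathcal D_k:=D(u,x^k)$. By (2.3), $D(x^+,x)\le2\alpha(f(x)-f(x^+))$. Thus (3.1) and (3.3) give
$$
\mathcal D_{k+1}+\alpha\big(f(x^{k+1})-f(u)\big)\le \mathcal D_k+\frac{f(x^k)-f(x^{k+1})}L+64m^2\delta^3\,\mathcal D_k(1+\mathcal D_k).
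$$
The middle terms on the right sum to at most $B$. If $\mathcal D_k\le3B$, the last term is at most $768m^2\delta^3B^2\le B/N$. By induction, $\mathcal D_k\le3B$ for all $k\le N$. Summing over $k<N$ then gives $\alpha N(f(x^N)-f(u))\le3B$. ∎

## 4. Lower bounds

We return to Shannon's entropy. Multiplying $f$ by a constant rescales $L$ and the step sizes, so it suffices to treat $L=2$.

### 4.1. The function

There are two blocks, $(y_1,a_1)$ and $(y_2,a_2)$. Let $\gamma:=10^{-3}$, and define
$$
\sigma(s,t):=\frac{(s-t)_+^3}{15(1+s)^2},\qquad \Psi(S):=\frac{(S-1)_+^3}{S^2},\qquad\Psi(0):=0 .
$$
Write $\sigma_1:=\sigma(a_1,a_2)$, $\sigma_2:=\sigma(a_2,a_1)$, $Q_j:=y_j+\sigma_j$, and $S:=y_1+y_2$. Our function is
$$
f(x):=\sqrt{Q_1^2+Q_2^2}-\tfrac34S+\Psi(S)+\gamma(a_1+a_2). \tag{4.1}
$$

Near the origin, $f$ decreases when $y_1$ and $y_2$ grow together, but increases when only one of them grows. This is the classical obstruction to coordinate descent on nonsmooth functions [16]. The variables $a_1,a_2$ drive the iterates into it. They decay at nearly the same speed and are nearly equal at the start of each epoch. Once one block has been updated, their difference activates $\sigma$ in the other block, which pushes that block's $y$-variable down.

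**Lemma 4.1.** The function (4.1) satisfies Assumption 1 with $L=2$. Its unique minimizer has $a_1=a_2=0$ and $y_1=y_2\in(1/2,1)$, and $f^*<-1/25$, whereas $f(0)=0$. On $\mathbb R^4_{++}$,
$$
\partial_{y_j}f\ge\frac{Q_j}{\|Q\|}-\frac34,\qquad|\partial_{a_j}f-\gamma|\le\max(a_1,a_2)^2, \tag{4.2}
$$
where $\|Q\|$ is the Euclidean norm.

*Proof.* The function is continuous on $\mathbb R^4_+$ and $C^2$ on $\mathbb R^4_{++}$. Dots denote derivatives along a straight line. Put $w=1+s$ and $q=(s-t)_+/w\le\min(1,s)$. Then
$$
\sigma=\frac{wq^3}{15},\quad\partial_s\sigma=\frac{3q^2-2q^3}{15},\quad\partial_t\sigma=-\frac{q^2}5,\quad\ddot\sigma=\frac{6q\big((1-q)\dot s-\dot t\big)^2}{15w}\ge0 .
$$
At most one of $\sigma_1,\sigma_2$ is positive, and $\Psi'\ge0$. This proves (4.2).

Where $q=0$, both $\dot\sigma$ and $\ddot\sigma$ vanish, and we read $\dot\sigma^2/\sigma$ as $0$. Where $q>0$, we have $s+t\le2w$, so the Cauchy–Schwarz inequality gives
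$$
\ddot\sigma+\frac{\dot\sigma^2}\sigma\le\frac{6+9}{15w}\big(|\dot s|+|\dot t|\big)^2\le2\Big(\frac{\dot s^2}s+\frac{\dot t^2}t\Big).
$$
The second derivative of $\|Q\|$ is
$$
\frac{\|\dot Q\|^2-\langle Q,\dot Q\rangle^2/\|Q\|^2}{\|Q\|}+\sum_j\frac{Q_j}{\|Q\|}\ddot\sigma_j .
$$
It is nonnegative, and it is at most
$$
\sum_j\Big(\frac{\dot Q_j^2}{Q_j}+\ddot\sigma_j\Big)\le\sum_j\Big(\frac{\dot y_j^2}{y_j}+\frac{\dot\sigma_j^2}{\sigma_j}+\ddot\sigma_j\Big)\le\sum_j\Big(\frac{\dot y_j^2}{y_j}+\frac{2\dot a_j^2}{a_j}\Big).
$$
Next, $0\le S\Psi''(S)=6(S-1)_+/S^3\le1$ and $\dot S^2\le S\sum_j\dot y_j^2/y_j$. Adding the two contributions gives $0\preceq\nabla^2f\preceq2\nabla^2h$.

Finally, let $\beta:=\frac34-\frac1{\sqrt2}\in(0.042,0.043)$ and $\psi(S):=\Psi(S)-\beta S$. Then $f\ge\psi(S)+\gamma(a_1+a_2)$. When $a_1=a_2=0$, equality holds exactly for $y_1=y_2$. The derivative $\psi'$ equals $-\beta$ on $[0,1]$, increases strictly afterwards, and equals $\frac12-\beta>0$ at $S=2$. So $\psi$ has a unique minimizer, which lies in $(1,2)$, and $f^*\le\psi(1)=-\beta$. ∎

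### 4.2. The iterates

Below, $\theta\in(0,\theta_0]$, where $\theta_0$ is a sufficiently small absolute constant. All constants in $O(\cdot)$ are absolute. We start from the box
$$
U_\theta:=\Big\{x:\ \tfrac14\theta^{10}\le y_j\le\tfrac12\theta^{10},\ \ |\log(a_j/\theta^2)|\le\theta^3,\ \ j=1,2\Big\}.
$$
By Lemma 4.1, every $x^0\in U_\theta$ satisfies
$$
D_0\le2\log(4\theta^{-10})+3\theta^2\le21\log(1/\theta). \tag{4.3}
$$
The step sizes $\alpha_k\in(0,1/2]$ and the orders are arbitrary. Put
$$
\tau_k:=\sum_{l<k}\alpha_l,\qquad A_k:=\theta^2e^{-\gamma\tau_k},\qquad d_k:=\log\frac{a_1^k}{a_2^k},\qquad r_k:=\sqrt{(y_1^k)^2+(y_2^k)^2}.
$$

**Lemma 4.2.** For $j=1,2$ and all $l\ge k\ge0$,
$$
|\log(a_j^k/A_k)|\le2\theta^3,\qquad a_j^{k+1}\le e^{-\gamma\alpha_k/2}a_j^k,\qquad|d_l-d_k|=O(A_k^2).
$$

*Proof.* Write $\log a_j^{k+1}=\log a_j^k-\alpha_k(\gamma+e_{j,k})$. Suppose that the first bound holds up to index $k$, so that $a_1^k,a_2^k\le2A_k$. By (4.2), the block updated first has $|e_{j,k}|\le4A_k^2\le\gamma/2$. Its $a$-variable therefore decreases, and the same bound holds for the other block. This gives the second claim at index $k$.

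Since $\alpha_l\le1/2$, for every $i$ we have
$$
\sum_{l\ge i}4\alpha_lA_l^2\le4e^{\gamma}\theta^4\int_{\tau_i}^\infty e^{-2\gamma t}\,dt=O(A_i^2). \tag{4.4}
$$
With $i=0$, the accumulated error $\sum_{l\le k}\alpha_l|e_{j,l}|$ is $O(\theta^4)$, hence at most $\theta^3$. This closes the induction. The third claim follows from (4.4). ∎

For the next lemma, let either $\theta_k=\theta$ for all $k$, or $\theta_k=\theta e^{-\gamma\tau_k}$ for all $k$. Call epoch $k$ *short* if $\alpha_k<\theta_k$. Let $\ell_k$ be the sum of the step sizes of the short epochs before epoch $k$.

**Lemma 4.3.** Suppose that $\ell_N\le1$ and that $|d_k|\le\theta_k^2$ for all $k<N$. Then, for all $k\le N$,
$$
r_k\le E_k:=\theta(\theta_kA_k)^3e^{\ell_k}\qquad\text{and}\qquad f(x^k)>0 .
$$

*Proof.* We have $r_0\le\theta^{10}=E_0$. Suppose that $r_k\le E_k$ with $k<N$. By (4.2),
$$
y_j^{k+1}\le e^{3\alpha_k/4}y_j^k\qquad(j=1,2). \tag{4.5}
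$$
Also, $E_{k+1}\ge e^{-6\gamma\alpha_k}E_k$, with an extra factor $e^{\alpha_k}$ if epoch $k$ is short. Hence (4.5) gives $r_{k+1}\le E_{k+1}$ for a short epoch. It does so too when $r_k\le E_k/2$, because $e^{3/8}/2<e^{-3\gamma}$.

We may therefore assume $\alpha_k\ge\theta_k$ and $r_k>E_k/2$. Let $i$ be the block updated first, let $j$ be the other block, and put $\omega:=y_i^k/r_k$.

*First block.* At $x^k$ we have $|a_1-a_2|\le2A_k\theta_k^2$. Thus
$$
\sigma_1+\sigma_2\le\theta^3(\theta_kA_k)^3\le2\theta^2r_k .
$$
It follows that $\|Q\|\le(1+2\theta^2)r_k$, and so
$$
Q_i/\|Q\|\ge\omega-2\theta^2\ge\omega-0.004 .
$$

*Second block.* By Lemma 4.2,
$$
\log\big(a_j^k/a_i^{k+1}\big)\ge\gamma\alpha_k/2-\theta_k^2\ge\gamma\theta_k/3 .
$$
Hence $a_j^k-a_i^{k+1}\ge\gamma\theta_kA_k/12$. At the point where block $j$ is updated, we therefore have $\sigma_i=0$ and $\sigma_j\ge c_1(\theta_kA_k)^3$, where $c_1>0$ is absolute. On the other hand, (4.5) gives
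$$
Q_i=y_i^{k+1}\le e^{3/8}E_k=O(\theta)(\theta_kA_k)^3 .
$$
Thus $Q_j/\|Q\|\ge1-O(\theta)\ge0.996$.

*Both blocks.* Let $\lambda:=2\alpha_k\le1$. We combine the two estimates with (4.2) and $6\gamma=0.006$. Using $e^t\le1+t+t^2$ for $t\le1$, we get
$$
\begin{aligned}
e^{12\gamma\alpha_k}\frac{r_{k+1}^2}{r_k^2}
&\le\omega^2e^{\lambda(0.76-\omega)}+(1-\omega^2)e^{-0.24\lambda}\\
&\le1+\lambda\big[\omega^2-\omega^3-0.24\big]+\lambda^2\big[\omega^2(0.76-\omega)^2+0.24^2(1-\omega^2)\big].
\end{aligned}
$$
The first bracket is at most $\frac4{27}-0.24<-0.09$. The second is at most $0.38^4+0.24^2<0.08$ if $\omega\le0.76$, and at most $0.24^2$ otherwise. So the right side is at most $1$. This gives $r_{k+1}\le e^{-6\gamma\alpha_k}r_k\le E_{k+1}$ and completes the induction.

Finally, $f(x^k)\ge\gamma(a_1^k+a_2^k)-\frac34(y_1^k+y_2^k)\ge\gamma A_k-2E_k>0$. ∎

### 4.3. Worst-case error and failure of convergence

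**Theorem 4.4.** Apply Algorithm 1 to the function (4.1), for which $L=2$. There is an absolute constant $c>0$ such that the following statements hold.

(i) For every $N\ge2$, there is an open set of starting points from which, for all orders and all step sizes in $(0,1/L]$,
$$
f(x^N)-f^*\ge\frac1{25}\ge\frac{c\,LD_0}{\log N}.
$$

(ii) For every $\alpha\in(0,1/L]$, there is an open set of starting points from which, for all orders and all step sizes in $[\alpha,1/L]$, the iterates converge to the non-optimal point $0$, and
$$
\lim_{k\to\infty} f(x^k)-f^*\ge\frac1{25}\ge\frac{c\,LD_0}{\log\big(2/(\alpha L)\big)}.
$$

(iii) Fix a sequence of orders and a sequence of step sizes in $(0,1/L]$ with $\inf_k\alpha_ke^{\gamma\tau_k}>0$. Then there is a starting point from which the iterates converge to $0$.

*Proof.* For (i), take $\theta_k=\theta=\min(\theta_0,1/N)$. Then $\ell_N\le N\theta\le1$, and Lemma 4.2 gives $|d_k|\le4\theta^3\le\theta^2$. By Lemma 4.3, $f(x^N)>0$ for every $x^0\in U_\theta$. Lemma 4.1 and (4.3) give the two inequalities.

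For (ii), take $\theta_k=\theta=\min(\theta_0,\alpha)$. No epoch is short, so Lemma 4.3 applies for every $N$. Since $\tau_k\to\infty$, both $A_k$ and $E_k$ tend to zero. Hence $x^k\to0$, and the inequalities follow as before.

For (iii), note that the hypothesis forces $\tau_k\to\infty$. Choose $\theta\le\min(\theta_0,\inf_k\alpha_ke^{\gamma\tau_k})$ and $\theta_k=\theta e^{-\gamma\tau_k}$, so that no epoch is short. Fix $y_1^0=y_2^0=\theta^{10}/2$ and $a_2^0=\theta^2$, and let $d_0$ range over $[-\theta^3,\theta^3]$.

Each $d_k$ is a continuous function of $d_0$. By Lemma 4.2, these functions converge uniformly to a continuous limit $d_\infty$, and $d_\infty-d_0=O(\theta^4)$. Thus $d_\infty$ has opposite signs at the two endpoints, and some $d_0$ gives $d_\infty=0$. For this starting point,
$$
|d_k|=O(A_k^2)=O(\theta^4e^{-2\gamma\tau_k}),
$$
which is at most $\theta_k^2$. Lemma 4.3 applies for every $N$, and $x^k\to0$. ∎

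Part (iii) covers $L\alpha_k=b(k+1)^{-p}$ for all $0<b\le1$ and $0\le p<1$. It also covers $L\alpha_k=b/(k+k_0)$ with $k_0\ge b\ge2000$. Together with Theorem 3.5, this places the threshold for convergence at step sizes of order $1/k$.

For $m>2$, add blocks on which $f$ does not depend, with equal values in $x^0$ and $x^*$. Part (i) holds for every realization of a rule, so it proves the lower bound in (1.1). On the same problem and from the same starting point, sampling with replacement at step size $1/L$ has expected error $O(\log N/N)$, by (2.5) and (4.3).

**Remark 4.5 (scalar blocks).** Theorem 4.4 also holds for four scalar blocks in the fixed order $y_1,a_1,y_2,a_2$. Indeed, $\partial_{y_1}f$ is still evaluated at $x^k$, and $\partial_{y_2}f$ is still evaluated after $y_1$ and $a_1$ have moved. The proof of Lemma 4.2 does not involve the $y$-variables.

**Remark 4.6 (smoothness at the boundary).** The function (4.1) is not differentiable at the origin, which Assumption 1 allows. The bound $c\,LD_0/\log N$ does not depend on this. Replace $\|Q\|$ by $(\|Q\|^2+\varepsilon^2)^{1/2}$, where $\varepsilon=\theta^{12}e^{-N}$. The new function is $C^2$ on a neighborhood of $\mathbb R^4_+$ and satisfies the same Hessian bounds. It lies between $f$ and $f+\varepsilon$, so its minimum is below $-1/25$. Its minimizers have $a_1=a_2=0$ and $S<2$, because $\psi>0$ on $[2,\infty)$. Hence $D_0=O(\log(1/\theta))$. In Lemma 4.3, the denominator $\|Q\|$ grows by at most $\varepsilon\le\theta^2E_k$, which both margins of $0.004$ absorb.

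## 5. Conclusion

Relative smoothness does not carry the guarantees of the Bregman gradient method over to cyclic or shuffled block updates. For Shannon's entropy, a fixed step size can lead to a non-optimal limit, and the best worst-case rate is $\Theta(1/\log N)$. For Burg's entropy, a polynomial rate survives.

Our lower bounds assume a common step size, at most $1/L$, within each epoch. They cover all orders for blocks of size two, but only a fixed order for scalar blocks. The rate for randomly permuted scalar blocks remains open, as does the optimal exponent for Burg's entropy.

## References

[1] J. M. Aguirre and D. M. Ostrovskii, *Entropy-smooth convex optimization cannot be accelerated*, arXiv:2607.27476, 2026.

[2] M. Ahookhosh, L. T. K. Hien, N. Gillis, and P. Patrinos, *Multi-block Bregman proximal alternating linearized minimization and its application to orthogonal nonnegative matrix factorization*, Comput. Optim. Appl., 79 (2021), pp. 681–715.

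[3] H. H. Bauschke, J. Bolte, and M. Teboulle, *A descent lemma beyond Lipschitz gradient continuity: first-order methods revisited and applications*, Math. Oper. Res., 42 (2017), pp. 330–348.

[4] A. Beck and L. Tetruashvili, *On the convergence of block coordinate descent type methods*, SIAM J. Optim., 23 (2013), pp. 2037–2060.

[5] B. Birnbaum, N. R. Devanur, and L. Xiao, *Distributed algorithms via gradient descent for Fisher markets*, in Proc. 12th ACM Conference on Electronic Commerce, 2011.

[6] H. Chen, J. Li, and A. M.-C. So, *Spurious stationarity and hardness results for Bregman proximal-type algorithms*, arXiv:2404.08073, 2024.

[7] Y. T. Chow, T. Wu, and W. Yin, *Cyclic coordinate update algorithms for fixed-point problems: analysis and applications*, arXiv:1611.02456, 2016.

[8] R.-A. Dragomir, A. Taylor, A. d'Aspremont, and J. Bolte, *Optimal complexity and certification of Bregman first-order methods*, arXiv:1911.08510, 2019.

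[9] T. Gao, S. Lu, J. Liu, and C. Chu, *Leveraging two reference functions in block Bregman proximal gradient descent for non-convex and non-Lipschitz problems*, arXiv:1912.07527, 2019.

[10] T. Gao, S. Lu, J. Liu, and C. Chu, *Randomized Bregman coordinate descent methods for non-Lipschitz optimization*, arXiv:2001.05202, 2020.

[11] F. Hanzely and P. Richtárik, *Fastest rates for stochastic mirror descent methods*, arXiv:1803.07374, 2018.

[12] L. T. K. Hien, D. N. Phan, N. Gillis, M. Ahookhosh, and P. Patrinos, *Block alternating Bregman majorization minimization with extrapolation*, arXiv:2107.04395, 2021.

[13] H. Lu, R. M. Freund, and Y. Nesterov, *Relatively smooth convex optimization by first-order methods, and applications*, SIAM J. Optim., 28 (2018), pp. 333–354.

[14] J. Qiu, L. Mei, and J. Zhang, *Shuffling the stochastic mirror descent via dual Lipschitz continuity and kernel conditioning*, arXiv:2603.16042, 2026.

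[15] X. Wang, X. Yuan, S. Zeng, J. Zhang, and J. Zhou, *Block coordinate proximal gradient method for nonconvex optimization problems: convergence analysis*, Optimization Online, 2018.

[16] J. Warga, *Minimizing certain convex functions*, J. Soc. Indust. Appl. Math., 11 (1963), pp. 588–593.

[17] Y. Yamashita, S. Takahashi, and A. Takeda, *Accelerated Bregman proximal gradient methods from dual geometric perspectives*, arXiv:2609.34773, 2026.
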